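\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Tz}{\mathbb T}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\Klf}{K^{\mathrm{lf}}}

\begin{document}

\title[Toric semigroup C*-algebras]{The isomorphism problem for toric semigroup C*-algebras}
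\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finitely generated subsemigroup of $\Zz^n$ without non-zero invertible elements. We classify the C*-algebras $C^*_\lambda S$ up to isomorphism, for all $n$. A complete invariant is the seminormalization of $S$ together with the fundamental class of its toric variety in $K$-homology. The seminormalization alone classifies up to stable isomorphism.
\end{abstract}
\maketitle

\section{Introduction}
Let $S\subset\Zz^n$ be a finitely generated semigroup with $S-S=\Zz^n$ and $S\cap(-S)=\{0\}$. We call such a semigroup toric. It gives rise to an affine toric variety $X_S=\operatorname{Spec}\Cz S$ and to the C*-algebra $C^*_\lambda S$ of its regular representation. By a theorem of Gubeladze \cite{Gub}, the variety determines $S$. The C*-algebra does not, since for $n=1$ it is always the Toeplitz algebra.

In this article we determine exactly what the C*-algebra remembers. Denote by $S^+$ the seminormalization of $S$, which is obtained by repeatedly adjoining elements $m$ for which $2m$ and $3m$ are already present. Passing to $S^+$ does not change the variety as a topological space. It may change the fundamental class $[X_S]$ which Baum, Fulton and MacPherson \cite{BFM} associate with the structure sheaf, and which lies in the locally finite $K$-homology $\Klf_0(X_S)$. Our main result, Theorem \ref{main}, says that
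\begin{align*}
C^*_\lambda S\otimes\cK\cong C^*_\lambda S'\otimes\cK\quad&\Longleftrightarrow\quad S^+\cong S'^+,\\
C^*_\lambda S\cong C^*_\lambda S'\quad&\Longleftrightarrow\quad (S^+,[X_S])\cong(S'^+,[X_{S'}]).
\end{align*}
In particular, the C*-algebra is a complete invariant for the normal varieties $X_S$. We also find the range of the invariant. The semigroups with a given seminormalization yield finitely many C*-algebras if their cone is simplicial, and infinitely many otherwise. One part of the argument does not need finite generation. It shows that any closed convex cone $C\subset\Rz^n$ with non-empty interior is determined, up to $GL_n(\Zz)$, by $C^*_\lambda(C\cap\Zz^n)$ (Corollary \ref{cones}).

Our starting point is the paper \cite{Cu} by Cuntz, who computed the $K$-theory of $C^*_\lambda S$ for $n=2$ and suggested that his argument might extend to higher dimensions. The general method of \cite{CEL} is not available here, because the independence condition typically fails. Toeplitz algebras of cones in $\Zz^2$ had been studied before in \cite{DH}, \cite{Park}, \cite{PS}, \cite{Jia}. The filtration by faces that we use follows \cite{Cu} and, for Wiener--Hopf algebras, \cite{MR}. As for the isomorphism problem, the case of subgroups of $\Rz$ goes back to Ji and Xia \cite{JX}, right-angled Artin monoids are treated in \cite{ELR}, and Alldridge \cite{All} recovered the combinatorial type of a polyhedral cone from its continuous Wiener--Hopf algebra. Kakariadis, Katsoulis and Li \cite{KKL} showed that the semigroups with seminormalization $\Nz^n$ are distinguished by their nonselfadjoint operator algebras. Among toric semigroups, these turn out to be precisely the ones with the same C*-algebra as $\Nz^n$.

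The algebras $C^*_\lambda S$ are of type I and have infinitely many ideals. They are not classified by their $K$-groups, even within a stable isomorphism class and with the class of the unit taken into account (Remark \ref{examples}). The main difficulty is to control the map which an arbitrary isomorphism induces in $K$-theory. For this we construct an isomorphism $K_*(C^*_\lambda S)\cong\Klf_*(X_S)$ that is defined in terms of the primitive ideal space alone. It is therefore compatible with all isomorphisms of C*-algebras, and it forces each of them to act on $K$-theory like an isomorphism of lattices. A cancellation property for projections then gives the converse.

\section{Toric varieties and seminormalization}
Most of this section is standard, see \cite{BG}, \cite{CLS}, \cite{Ful}. Except in Section \ref{isom}, $S$ is a toric semigroup in $M=\Zz^n$, $n\geq1$, and $C$ is the pointed cone that it spans in $\Rz^n$. The faces of $S$ are the sets $F=S\cap C_F$, where $C_F$ runs through the faces of $C$. They include $\{0\}$ and $S$. A facet is a face of dimension $n-1$. We put
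$$M_F=F-F,\qquad \bar F=M_F\cap C_F,\qquad T_F=\Hom(M_F,\Tz),\qquad T=T_S .$$
An $S$-module is a set $J\subset M$ with $J+S\subset J$. Since $\Cz S$ is noetherian, the submodules of a finitely generated module are finitely generated and satisfy the ascending chain condition. By Gordan's lemma, $\bar F$ is a finitely generated $F$-module.

\begin{lemma}\label{prime}
Let $J'\subset J$ be finitely generated $S$-modules. There is a chain of modules $J'=J_0\subset\dots\subset J_r=J$ such that each $J_i\setminus J_{i-1}$ is a translate of a face.
\end{lemma}
\begin{proof}
If $J'\neq J$, choose $m\in J\setminus J'$ such that the module $\{s\in S: m+s\in J'\}$ is maximal, and let $F$ be its complement in $S$. By maximality, $F$ does not change if we replace $m$ by $m+f$ with $f\in F$. Hence $F$ is a subsemigroup whose complement is a module, that is, a face. Put $J_1=J'\cup(m+S)=J'\sqcup(m+F)$ and continue. The process stops by the chain condition.
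\end{proof}

Let $\cR=\cR(S)$ be the ring of subsets of $M$ generated by the translates of $S$. We regard each face $F$ as a directed set, with $f\leq f'$ if $f'-f\in F$.

\begin{lemma}\label{ring}
$\cR$ consists of the finite disjoint unions of translates of faces. For $Y\in\cR$, $m\in M$ and a face $F$, the limit
$$\omega_{F,m}(Y)=\lim_{f\in F}1_Y(m+f)$$
exists and depends on $m$ only modulo $M_F$. For a face $G$ we have $\omega_{F,m}(m'+G)=0$ unless $F\subset G$. Moreover $\omega_{F,m}(m'+F)=1$ if and only if $m-m'\in M_F$.
\end{lemma}
\begin{proof}
The finitely generated modules are closed under finite unions and intersections. Thus $\cR$ consists of the finite disjoint unions of differences of such modules. Every face is such a difference, and Lemma \ref{prime} gives the first claim. The limit exists for a module $Y$, by monotonicity, and therefore for all $Y\in\cR$. It does not change if an element of $F$ is added to $m$. Finally, if $m+f+F\subset m'+G$, then $F\subset M_G\cap S=G$ and $m-m'\in M_G$. The remaining claims follow.
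\end{proof}

Let $\cR_k$ be the ideal of all $Y\in\cR$ such that $\omega_{F,m}(Y)=0$ whenever $\dim F>k$. These are the sets whose decompositions involve only faces of dimension at most $k$.

\begin{definition}
The seminormalization of $S$ is
$$S^+=\bigcup_F M_F\cap\operatorname{relint}C_F .$$
We call $S$ seminormal if $S=S^+$.
\end{definition}
This agrees with the description in the introduction, see \cite{RR}. Since $S\subset S^+\subset\bar S$, the semigroup $S^+$ is toric. Its faces $F^+$ satisfy $F\subset F^+\subset\bar F$, so it has the same cone and the same groups $M_F$ as $S$. An isomorphism $S^+\to S'^+$ is thus the same as an isomorphism $M\to M'$ that maps $C$ onto $C'$ and each $M_F$ onto the group of the corresponding face of $S'$.

\begin{lemma}\label{same}
For each face $F$, the sets $F^+\setminus F$ and $\bar F\setminus F$ are finite disjoint unions of translates of proper faces of $F$. We have $\cR(S)=\cR(S^+)$.
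\end{lemma}
\begin{proof}
Apply Lemma \ref{prime} to the $F$-modules $F\subset F^+$ and $F\subset\bar F$. No translate of $F$ occurs, since $m+F$ meets $F$ for every $m\in M_F$. It follows that $F^+\in\cR(S)$ and, by induction on $\dim F$, that $F\in\cR(S^+)$.
\end{proof}

We write $z^m$, $m\in M$, for the basis of the group ring $\Zz[M]$, and $\Fz$ for its field of fractions. Identify $1_Y$ with the formal series $\sum_{m\in Y}z^m$, and let $s_1,\dots,s_l$ be non-zero generators of $S$. By the Hilbert--Serre theorem, $\prod_i(1-z^{s_i})\cdot1_Y$ is a Laurent polynomial for each $Y\in\cR$. Dividing it by $\prod_i(1-z^{s_i})$ in $\Fz$, we obtain the generating function $R_Y\in\Fz$.

\begin{lemma}\label{indep}
The functions $z^mR_{\bar F}$, where $F$ runs through the faces and $m$ through representatives for $M/M_F$, are linearly independent over $\Zz$.
\end{lemma}
\begin{proof}
As $C$ contains no line, multiplication by $1-z^{s_i}$ is injective on series supported in a translate of $C$. A relation would therefore give a relation between the functions $1_{m+\bar F}$. Apply $\omega_{F,m}$ for a maximal face $F$ that occurs in it.
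\end{proof}

The variety $X=X_S$, with its classical topology, is the space of unital homomorphisms $x:S\to(\Cz,\cdot)$. The support of such an $x$ is a face. Thus $X$ is the disjoint union of the orbits $O_F=\Hom(M_F,\Cz^\times)$. The closure of $O_F$ is $X_F=\bigcup_{G\subset F}O_G$, and $O_{\{0\}}$ is a single point $o$. We write $X^k$ for the union of the $X_F$ with $\dim F\leq k$. Each $x\in O_F$ has a polar decomposition
$$x=\ph(x)\,|x|,\qquad \ph(x)\in T_F,\quad |x|\in X_F^{\geq}:=\Hom(F,[0,\infty)).$$
Restriction $X_{S^+}\to X_S$ is a finite bijective morphism, hence a homeomorphism. We use it to identify the two spaces. In particular, an isomorphism $g:S^+\to S'^+$ induces a homeomorphism $g_X:X_S\to X_{S'}$, $x\mapsto x\circ g^{-1}$.

\begin{lemma}\label{half}
If $F\neq\{0\}$, then the C*-algebra $C_0(X_F^\geq)$ is contractible.
\end{lemma}
\begin{proof}
The moment map $x\mapsto\sum_ix(s_i)s_i$ sends $\Hom(M_G,(0,\infty))$ bijectively onto $\operatorname{relint}C_G$ for each face $G$, see \cite[\S4.2]{Ful}. It is proper since $C$ is pointed. Thus $X_F^\geq$ is homeomorphic to $C_F$, and so to $\Rz^{\dim F-1}\times[0,\infty)$.
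\end{proof}

\section{Ideals and projections in the regular C*-algebra}
On $\ell^2M$ let $u_m$ be translation by $m$, and let $e_Y$ be the projection onto $\ell^2Y$. Let $D$ be the closed span of the $e_Y$, $Y\in\cR$, and $B=B(S)$ the closed span of the $e_Yu_m$. The torus $T$ acts on $\ell^2M$ by multiplication operators, and on $B$ by the gauge action $e_Yu_m\mapsto t(m)e_Yu_m$. The canonical map $D\rtimes M\to B$ is equivariant and faithful on $D$, so it is an isomorphism.

\begin{lemma}\label{corner}
$C^*_\lambda S=e_SBe_S$ is a full corner of $B$, and $B(S)=B(S^+)$.
\end{lemma}
\begin{proof}
If $m=s-s'$ with $s,s'\in S$, then $e_Su_me_S=\lambda(s')^*\lambda(s)$. Its range projection is $e_{S\cap(m+S)}$. Hence $e_{S\cap Y}\in C^*_\lambda S$ for all $Y\in\cR$, which gives the first equality. The corner is full because the translates of $e_S$ generate $D$. The last claim follows from Lemma \ref{same}.
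\end{proof}

Let $D_k\subset D$ be the ideal given by $\cR_k$, and put $B_k=D_k\rtimes M$. Then $B_0=\cK(\ell^2M)$ and $B_n=B$. By Lemma \ref{ring}, the characters $\omega_{F,m}$ identify $D_k/D_{k-1}$ with $\bigoplus_{\dim F=k}c_0(M/M_F)$. Therefore
\begin{equation}\label{sub}
B_k/B_{k-1}=\bigoplus_{\dim F=k}Q_F,\qquad Q_F=c_0(M/M_F)\rtimes M ,
\end{equation}
and $Q_F\cong C(T_F)\otimes\cK(\ell^2(M/M_F))$. The image of $e_F$ cuts out the full corner $C^*(M_F)=C(T_F)$ of $Q_F$. We use this corner to identify $K_*(Q_F)$ with $K^*(T_F)$.

We also see that the spectrum $\Omega$ of $D$ is the disjoint union of the orbits $\Omega_F=\{\omega_{F,m}:m\in M\}$, and that $P=\Prim B$ is, as a set, the disjoint union of the tori $T_F$.

\begin{lemma}\label{prim}
The closure of $\Omega_F$ is $\bigcup_{G\supset F}\Omega_G$. A subset $Z\subset P$ is closed if and only if each $Z\cap T_F$ is closed in the torus $T_F$ and $Z$ contains, together with $\chi\in T_F$, all extensions of $\chi$ in $T_G$ for $G\supset F$.
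\end{lemma}
\begin{proof}
If $G\supset F$, then $\omega_{F,s}\to\omega_{G,0}$ along $s\in G$, because each $1_Y$ is constant on $s+G$ for large $s$. If $G\not\supset F$, then $e_G$ vanishes on $\Omega_F$ but not at $\omega_{G,0}$. This proves the first claim. By the description of primitive ideals for actions of abelian groups \cite[Theorem 8.39]{Wil}, $P$ has the quotient topology for the map $\Omega\times T\to P$ sending $(\omega_{F,m},t)$ to $t|_{M_F}\in T_F$. The preimage of $Z$ is the finite union of the sets $\Omega_F\times\{t:t|_{M_F}\in Z\}$, and the second claim follows.
\end{proof}

Here and below, primes denote the objects belonging to a second semigroup $S'$.

\begin{corollary}\label{homeo}
Let $h:P\to P'$ be a homeomorphism. There is a dimension preserving bijection $F\mapsto F'$ of faces such that $h$ restricts to homeomorphisms $h_F:T_F\to T'_{F'}$. These satisfy
$$h_S(t)|_{M'_{F'}}=h_F(t|_{M_F}),\qquad t\in T .$$
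The isomorphism $g=(h_S^*)^{-1}$ from $M=H^1(T;\Zz)$ to $M'=H^1(T';\Zz)$ maps $M_F$ onto $M'_{F'}$.
\end{corollary}
\begin{proof}
For $q\in T_F$, the dimension of $F$ is the largest $k$ for which there are distinct points $q_0,\dots,q_k=q$ with $q_{i+1}\in\overline{\{q_i\}}$. The tori $T_F$ with $\dim F=k$ are the connected components of their union. This gives $F'$ and $h_F$. The formula holds because $t|_{M_F}$ is the only point of $T_F$ whose closure contains $t$. Now apply $H^1$.
\end{proof}

Put $I=B_{n-1}$, so that $B/I=C(T)$. Let $\partial:K^1(T)\to K_0(I)$ be the index map. For a facet $F$, let $\partial_F$ be its composition with $K_0(I)\to K^0(T_F)$. Let $\varphi_F:M\to\Zz$ be the surjective linear form that vanishes on $F$ and is non-negative on $S$. The group $M_F$ has finite index $c_F$ in $L_F=\ker\varphi_F$, and we denote by $\pi_F:\widehat{L_F}\to T_F$ the dual covering. We identify $K^*(T)=\Lambda^*M$ and $K^*(\widehat{L_F})=\Lambda^*L_F$. For $n=2$ the next lemma is the determinant formula of \cite{Cu}.

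\begin{lemma}\label{index}
For odd $j$, the map $\pi_F^*\partial_F$ is given on $\Lambda^jM$ by $\pm c_F$ times contraction with $\varphi_F$. For $m\in M$, the rank of $\partial_F[u_m]$ is $-c_F\varphi_F(m)$.
\end{lemma}
\begin{proof}
$\partial_F$ is the index map for the crossed product of $C_0(\overline{\Omega_F})$, where $\overline{\Omega_F}=M/M_F\cup\{\omega_{S,0}\}$. On this space $e_{\bar S}$ is the characteristic function of $\{\varphi_F\geq0\}\cup\{\omega_{S,0}\}$. Its translates generate a copy of $C_0(\Zz\cup\{+\infty\})$. After a choice of splitting $M=L_F\oplus\Zz$, the crossed product of this subalgebra is $C^*(L_F)\otimes(C_0(\Zz\cup\{+\infty\})\rtimes\Zz)$. The second factor contains the Toeplitz algebra as a full corner. So the index map for the subalgebra is contraction with $\varphi_F$, up to sign.

The inclusion of ideals $c_0(M/L_F)\rtimes M\to c_0(M/M_F)\rtimes M$ restricts on the corner $C^*(L_F)$ to the action of $C^*(L_F)$ on itself, viewed as a free $C^*(M_F)$-module. In $K$-theory it therefore induces the direct image $\pi_{F!}$. Now $\pi_F^*\pi_{F!}$ is the sum of the $c_F$ deck transformations, and these are homotopic to the identity. This proves the first claim. The sign in the second one is fixed by $\partial[u_s]=-[e_{S\setminus(s+S)}]$ for $s\in S$.
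\end{proof}

\begin{proposition}\label{cancel}
Let $Y,Y'\in\cR\setminus\cR_{n-1}$. If $[e_Y]=[e_{Y'}]$ in $K_0(B)$, then $e_Y$ and $e_{Y'}$ are Murray--von Neumann equivalent in $B$.
\end{proposition}
\begin{proof}
For any two sets in $\cR\setminus\cR_{n-1}$ put
$$[Y,Y']=[e_{Y\setminus Y'}]-[e_{Y'\setminus Y}]\in K_0(I).$$
This class is invariant under simultaneous translation, and $[Y,Y']+[Y',Y'']=[Y,Y'']$. Hence $[Y,m+Y]$ is independent of $Y$ and additive in $m$. Taking $Y=S$ and $m\in S$, we find that $[Y,m+Y]=-\partial[u_m]$.

By hypothesis $[Y,Y']=\partial y$ for some $y=y_1+y_3+\dots$ with $y_j\in\Lambda^jM$. For a facet $F$, the image of $[Y,Y']$ in $K^0(T_F)$ is a multiple of $1$, since all point masses in $c_0(M/M_F)$ are equivalent in $Q_F$. By Lemma \ref{index}, the $y_j$ with $j\geq3$ are annihilated by contraction with each $\varphi_F$. Since $C$ is pointed, the $\varphi_F$ span $\Hom(M,\Rz)$, and these $y_j$ vanish. Thus $y=[u_m]$ for some $m\in M$, and $[Y,m+Y']=0$. As $e_{m+Y'}\sim e_{Y'}$, we may assume that $[Y,Y']=0$.

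The projections $e_Z$, $Z\in\cR_{n-1}$, form an approximate unit for $I$. Therefore there are proper faces $F_1,\dots,F_r$, possibly with repetitions, such that
$$e_{Y\setminus Y'}\oplus e_{F_1}\oplus\dots\oplus e_{F_r}\sim e_{Y'\setminus Y}\oplus e_{F_1}\oplus\dots\oplus e_{F_r}.$$
Choose $a\in M$ with $a+S\subset Y\cap Y'$, and $s\in S$ in the interior of $C$. The sets $a+is+F_i$, $1\leq i\leq r$, are pairwise disjoint subsets of $Y\cap Y'$. If $Z$ is their union, then $e_{Y\setminus Y'}+e_Z\sim e_{Y'\setminus Y}+e_Z$. Add $e_{(Y\cap Y')\setminus Z}$ to both sides.
\end{proof}

\section{Isometries and the cone}\label{isom}
In this section only, $M$ is any torsion-free abelian group, $T$ is its dual, and $S$ is any subsemigroup containing $0$ with $S-S=M$. We put
$$S^c=\{m\in M:\varphi(m)\geq0\text{ for all }\varphi\in\Hom(M,\Rz)\text{ with }\varphi|_S\geq0\}.$$
For a toric semigroup, $S^c=C\cap M$.

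Regard $C^*_\lambda S$ as acting on $\ell^2M$. The sets $S-x$ increase to $M$ along the directed set $S$. Hence, for $a\in C^*_\lambda S$, the operators $u_x^*au_x$ converge $*$-strongly to an element $\sigma(a)\in C^*(M)=C(T)$, and $\sigma$ is a homomorphism with $\sigma(\lambda(s))=u_s$. In particular, the matrix coefficients $a(x+m,x)$ converge to the $m$-th Fourier coefficient of $\sigma(a)$.

Since $T$ is connected, each continuous map $T\to\Tz$ is homotopic to a unique element of $M$. Let $v\in C^*_\lambda S\otimes\cK$ be a partial isometry with $vv^*\leq v^*v$. Then $\sigma(v)+1-\sigma(v^*v)$ is unitary. We denote by $\deg v\in M$ the homotopy class of its determinant.

\begin{lemma}\label{degree}
For every such $v$ we have $\deg v\in S^c$.
\end{lemma}
\begin{proof}
After conjugating $v^*v$ into some $\Mat_k(C^*_\lambda S)$ and adding $1-v^*v$ to $v$, we may assume that $v$ is an isometry in $\Mat_k(C^*_\lambda S)$. Approximate $v$ by a matrix $a$ of $*$-polynomials in finitely many $\lambda(s_i)$. We may replace $v$ by $a(a^*a)^{-1/2}$, which has the same degree. Let $H$ be the group generated by the $s_i$. Restricting to the reducing subspace $\ell^2(S\cap H)^k$, we may further assume that $M=H\cong\Zz^d$. By holomorphic functional calculus $v$ is smooth for the gauge action. Thus $\sup_x\|v(x+m,x)\|_2$ decreases rapidly in $m$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm on $\Mat_k(\Cz)$.

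Let $\varphi\in\Hom(M,\Rz)$ be non-negative on $S$, and let $|\cdot|$ be a norm on $\Rz^d$. For $\varepsilon,\eta>0$ the function $w(x)=\exp(-\varepsilon(\varphi(x)+\eta|x|))$ is summable over $S$. From $v^*v=1$ and $vv^*\leq1$ we obtain
$$\sum_{x,y\in S}(w(x)-w(y))\,\|v(y,x)\|_2^2\geq0 .$$
Moreover $w(x+m)\geq w(x)w(m)$, so that
$$w(x)-w(x+m)\leq\varepsilon\,(\varphi(m)+\eta|m|)\,w(x).$$
Let $\mu_\varepsilon$ be the probability measure on $S$ proportional to $w$. Then
$$\sum_{m\in M}(\varphi(m)+\eta|m|)\int_S\|v(x+m,x)\|_2^2\,d\mu_\varepsilon(x)\geq0 .$$
For each $s\in S$ we have $\mu_\varepsilon(s+S)\geq w(s)\to1$ as $\varepsilon\to0$. The integral therefore tends to $\|\hat u(m)\|_2^2$, where $u=\sigma(v)$. Letting first $\varepsilon$ and then $\eta$ tend to $0$, we get by dominated convergence
$$\sum_m\varphi(m)\|\hat u(m)\|_2^2\geq0 .$$
This sum is $\varphi(\deg v)$, by the usual Fourier formula for the winding number. Indeed, let $d_\varphi$ be the derivation of $C^\infty(T)$ with $d_\varphi u_m=\varphi(m)u_m$. The sum is the integral over $T$ of $\operatorname{tr}(u^*d_\varphi u)=(\det u)^{-1}d_\varphi\det u$, and $\det u=u_{\deg v}\,e^{if}$ with $f$ smooth.
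\end{proof}

\begin{proposition}\label{cone}
An isomorphism $\alpha:C^*_\lambda S\otimes\cK\to C^*_\lambda S'\otimes\cK$ maps $\ker\sigma\otimes\cK$ onto $\ker\sigma'\otimes\cK$ and so induces a homeomorphism $h:T\to T'$. The isomorphism $g=(h^*)^{-1}:M\to M'$ maps $S^c$ onto $S'^c$.
\end{proposition}
\begin{proof}
In a finite-dimensional representation the $\lambda(s)$ become commuting unitaries. The finite-dimensional irreducible representations of $C^*_\lambda S$ are therefore the evaluations of $\sigma$ at the points of $T$. They correspond to the quotients of $C^*_\lambda S\otimes\cK$ that are isomorphic to $\cK$. This proves the first claim. Automorphisms of $\cK$ preserve determinants, so that $\deg\alpha(v)=g(\deg v)$. Each $s\in S$ is the degree of $\lambda(s)$, and Lemma \ref{degree} gives $gS\subset S'^c$. It follows that $gS^c\subset S'^c$. The same argument applies to $\alpha^{-1}$.
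\end{proof}

\begin{corollary}\label{cones}
Two semigroups with $S=S^c$ and $S'=S'^c$ have stably isomorphic C*-algebras if and only if they are isomorphic. In particular, for closed convex cones $C\subset\Rz^n$ and $C'\subset\Rz^{n'}$ with non-empty interior, $C^*_\lambda(C\cap\Zz^n)$ and $C^*_\lambda(C'\cap\Zz^{n'})$ are stably isomorphic if and only if $n=n'$ and $C'=gC$ for some $g\in GL_n(\Zz)$.
\end{corollary}
\begin{proof}
The first claim is immediate from Proposition \ref{cone}. For the second, note that $S=C\cap\Zz^n$ generates $\Zz^n$, that $S=S^c$, and that $C$ is the closed cone spanned by $S$.
\end{proof}

\section{The K-homology of a toric variety}
We return to toric semigroups. For a locally compact space $Z$ we put $\Klf_*(Z)=KK_*(C_0(Z),\Cz)$ and, if $T$ acts, $K^T_*(Z)=KK^T_*(C_0(Z),\Cz)$. These groups are covariant for proper maps and can be restricted to open subsets. The equivariant groups are modules over $R(T)=\Zz[M]$. We let $T$ act on functions by $(tf)(x)=f(tx)$, so that $x\mapsto x(s)$ has weight $s$. All C*-algebras below are separable and nuclear, and $T$ is compact. Thus all extensions are equivariantly semisplit and give exact sequences in $KK^T$.

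A complex manifold $Z$ has a fundamental class $[Z]$, given by the Dolbeault operator. We use the following standard facts about it.
\begin{itemize}
\item[(A)] Let $L\subset M$ be a subgroup and $O=\Hom(L,\Cz^\times)\cong\widehat L\times\Rz^k$. By Poincar\'e duality \cite{Kas}, the cap product with $[O]$ is an isomorphism $K^*(\widehat L)\to\Klf_*(O)$, and likewise equivariantly. So $K^T_1(O)=0$, and $K^T_0(O)\cong\Zz[M/L]$ with generator $[O]$.
\item[(B)] If the coordinate functions on $\Cz^k$ have weights $b_1,\dots,b_k$, then, by the Koszul complex, the class of the origin in $K_0^T(\Cz^k)$ is $\prod_i(1-z^{b_i})\,[\Cz^k]$.
\item[(C)] For complex quasi-projective varieties $Z$ there is a homomorphism $\tau$ from the Grothendieck group of coherent sheaves to $\Klf_0(Z)$. It commutes with proper direct images, and $\tau(\cO_Z)=[Z]$ for smooth $Z$. See \cite{BFM}, and \cite[\S6]{BP} for the comparison with the analytic picture.
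\end{itemize}
For singular $Z$ one defines $[Z]=\tau(\cO_Z)$.

For each face $F$, choose a projective unimodular subdivision of the cone dual to $C_F$, with respect to the lattice dual to $M_F$. It defines a smooth toric variety $\widetilde X_F$ and a proper $T$-equivariant map $\rho_F:\widetilde X_F\to X_F$ which is an isomorphism over $O_F$. We put $\nu_F=\rho_{F*}[\widetilde X_F]$. The direct image of the structure sheaf under $\rho_F$ is $\Cz\bar F$, and the higher direct images vanish \cite[Theorem 9.2.5]{CLS}. Hence, if we forget the action of $T$,
\begin{equation}\label{nu}
\nu_F=\tau(\Cz\bar F).
\end{equation}

\begin{lemma}\label{local}
The map $K^T_0(X^k)\to K_0^T(X^k)\otimes_{\Zz[M]}\Fz=\Fz\,[o]$ is injective. For $\dim F\leq k$ it sends $\nu_F$ to $R_{\bar F}\,[o]$.
\end{lemma}
\begin{proof}
Filter $X^k$ by the $X^j$ and use (A). All odd groups vanish, and we find that $K_0^T(X^k)$ has a $\Zz$-basis consisting of the $z^m\nu_F$, with $\dim F\leq k$ and $m$ running through representatives for $M/M_F$. Since $\Zz[M/L]\otimes_{\Zz[M]}\Fz=0$ for $L\neq0$, only the fixed point $o$ contributes after tensoring with $\Fz$.

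For the same reason $[\widetilde X_F]$ is, over $\Fz$, a linear combination of the classes of the fixed points $y\in\widetilde X_F$. Each $y$ is the only fixed point in an invariant chart $\Cz^{\dim F}$. If $b_{y,i}$ are the weights of its coordinates, then (B) determines the coefficient of $[y]$. So the image of $\nu_F$ is
$$\sum_y\prod_i(1-z^{b_{y,i}})^{-1}\,[o].$$
The sum equals $R_{\bar F}$ by Brion's formula \cite{Bri}. We recall the reason. Modulo cones of lower dimension, the characteristic function of the dual of $C_F$ is the sum of those of the maximal cones in the subdivision. Duality preserves linear relations between characteristic functions of cones, and the generating function respects such relations and vanishes on cones containing a line \cite[IV.1, VIII.3]{Bar}.

Injectivity now follows from Lemma \ref{indep}.
\end{proof}

We come to the construction on which the classification rests. The phase is a map $\ph:X\to\bigsqcup_FT_F=P$. Define
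$$W=\{(x,q)\in X\times P: q\in\overline{\{\ph(x)\}}\}.$$
The preimage of $W$ in $X\times\Omega\times T$ is the union, over all faces $F$, of the closed sets
$$\{(x,\omega,t): x\in X_F,\ \omega\in\overline{\Omega_F},\ x=t|x|\}.$$
Since $X$ is locally compact, $X\times\Omega\times T\to X\times P$ is a quotient map. Thus $W$ is a closed $T$-invariant subset of $X\times P=\Prim(C_0(X)\otimes B)$. Let $E$ be the corresponding quotient of $C_0(X)\otimes B$, and let $E_k$ be the image of $C_0(X)\otimes B_k$ in $E$. If $(x,q)\in W$ and $q\in T_F$, then $x\in X_F$. Therefore $E_k$ is a quotient of $C_0(X^k)\otimes B_k$, and $E_0=B_0=\cK(\ell^2M)$.

\begin{lemma}\label{delta}
There is a unique class $\delta\in KK^T(E,\Cz)$ whose restriction to $E_0$ is given by the representation on $\ell^2M$. The same is true in $KK(E,\Cz)$.
\end{lemma}
\begin{proof}
The map $(a,\chi)\mapsto(\chi a,\chi)$ is a homeomorphism of $X_F^\geq\times T_F$ onto $W\cap(X\times T_F)$. By \eqref{sub} it follows that
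$$E_k/E_{k-1}\cong\bigoplus_{\dim F=k}C_0(X_F^\geq)\otimes Q_F .$$
Here $f\otimes b\in C_0(X)\otimes Q_F$ corresponds to the function $(a,\chi)\mapsto f(\chi a)b(\chi)$. The isomorphism is thus equivariant for the trivial action on $X_F^\geq$. By Lemma \ref{half}, $E_k/E_{k-1}$ is equivariantly contractible for $k\geq1$. So restriction from $E$ to $E_0$ is an isomorphism in both theories.
\end{proof}

Pull $\delta$ back to $C_0(X^k)\otimes B_k$. The Kasparov product with this class defines maps
$$\Phi_k:K_*(B_k)\to\Klf_*(X^k)$$
and $\Zz[M]$-linear maps $\Phi_k^T:K^T_*(B_k)\to K^T_*(X^k)$. We put $\Phi=\Phi_n$. By construction, $\Phi$ depends only on $S^+$ and is natural for isomorphisms $S^+\to S'^+$.

\begin{lemma}\label{faces}
If $\dim F\leq k$, then $\Phi_k[e_{\bar F}]=\nu_F$.
\end{lemma}
\begin{proof}
We prove this for $\Phi_k^T$. Left multiplication by $u_m$ is an isomorphism $e_YB_k\to e_{m+Y}B_k$ which raises weights by $m$. Hence $[e_{m+Y}]=z^m[e_Y]$ in $K_0^T(B_k)$, and $1_Y\mapsto[e_Y]$ extends to a $\Zz[M]$-linear map on the span of the $1_Y$, $Y\in\cR_k$. By the definition of $R_Y$ we get $[e_Y]=R_Y[e_{\{0\}}]$ after tensoring with $\Fz$. The definition of $\delta$ gives $\Phi_k^T[e_{\{0\}}]=[o]$. Now apply Lemma \ref{local}.
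\end{proof}

\begin{lemma}\label{ladder}
Let $J_i\subset A_i$, $i=1,2$, be ideals in separable nuclear C*-algebras, and put $A=(A_1\otimes A_2)/(J_1\otimes J_2)$. A class in $KK(A,\Cz)$ defines maps
$$K_*(J_2)\to K^*(A_1/J_1),\quad K_*(A_2)\to K^*(A_1),\quad K_*(A_2/J_2)\to K^*(J_1),$$
where $K^*=KK_*(\,\cdot\,,\Cz)$. Up to signs, they form a morphism of six-term exact sequences.
\end{lemma}
\begin{proof}
The maps are the products with the pull-backs of the given class to $A_1/J_1\otimes J_2$, to $A_1\otimes A_2$ and to $J_1\otimes A_2/J_2$. Only the squares with boundary maps need an argument. Let $\partial_i\in KK_1(A_i/J_i,J_i)$ be the boundary classes, and consider the extension
$$0\to(A_1/J_1\otimes J_2)\oplus(J_1\otimes A_2/J_2)\to A\to A_1/J_1\otimes A_2/J_2\to0 .$$
Dividing by either summand of the ideal, we see that its boundary class is $(1\otimes\partial_2,\partial_1\otimes1)$. The product of this class with the inclusion of the ideal in $A$ is zero. Multiplying by the given class yields the required identity.
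\end{proof}

\begin{theorem}\label{dual}
The map $\Phi:K_*(C^*_\lambda S)=K_*(B)\to\Klf_*(X_S)$ is an isomorphism, and $\Phi[1]=[X_S]$.
\end{theorem}
\begin{proof}
We show by induction that each $\Phi_k$ is an isomorphism. This is clear for $k=0$. The map $C_0(X^k)\otimes B_k\to E$ vanishes on $C_0(X^k\setminus X^{k-1})\otimes B_{k-1}$. By Lemma \ref{ladder}, $\Phi_{k-1}$ and $\Phi_k$ form a morphism of exact sequences together with a map
$$\Psi:\bigoplus_{\dim G=k}K^*(T_G)\to\bigoplus_{\dim F=k}\Klf_*(O_F).$$
The components of $\Psi$ are given by the pull-backs of $\delta$ under the induced maps $C_0(O_F)\otimes Q_G\to E$. Such a map factors through restriction to $W\cap(O_F\times T_G)$. This set is empty for $F\neq G$, and it is the graph of $\ph:O_F\to T_F$ for $F=G$. Therefore $\Psi$ is diagonal, with components $y\mapsto\ph^*(y)\cap\delta_F$ for certain classes $\delta_F\in\Klf_0(O_F)$.

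By Lemma \ref{same}, the element $1\in K^0(T_F)$ is the image of $[e_{\bar F}]\in K_0(B_k)$. Hence $\delta_F$ is the restriction of $\Phi_k[e_{\bar F}]=\nu_F$ to $O_F$, which is $[O_F]$. By (A), $\Psi$ is an isomorphism, and by the five lemma so is $\Phi_k$.

Finally, we show that $\Phi[e_F]=\tau(\Cz F)$ for each face, by induction on $\dim F$. Choose a chain of $F$-modules from $F$ to $\bar F$ as in Lemma \ref{prime}. Its differences are translates of proper faces $F_i$ of $F$. It gives $[e_{\bar F}]=[e_F]+\sum_i[e_{F_i}]$, and also $[\Cz\bar F]=[\Cz F]+\sum_i[\Cz F_i]$ in the Grothendieck group of coherent sheaves. The claim follows from Lemma \ref{faces} and \eqref{nu}. For $F=S$ it says that $\Phi[1]=[X_S]$.
\end{proof}

\section{Classification of the regular C*-algebras}
An isomorphism $g:S^+\to S'^+$ gives a unitary $\ell^2M\to\ell^2M'$ and thus, by Lemma \ref{corner}, an isomorphism $\beta_g:B\to B'$.

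\begin{proposition}\label{rigid}
For every isomorphism $\alpha:B\otimes\cK\to B'\otimes\cK$ there is an isomorphism $g:S^+\to S'^+$ such that $\alpha$ and $\beta_g$ induce the same map in $K$-theory.
\end{proposition}
\begin{proof}
Let $h:P\to P'$ be induced by $\alpha$, and let $g$ be as in Corollary \ref{homeo}, so that $gM_F=M'_{F'}$. By \cite{Bro}, we can identify $B\otimes\cK$ with $C^*_\lambda S\otimes\cK$ by means of an isometry in the multiplier algebra. This respects the identifications of primitive ideals and of $K$-groups. Proposition \ref{cone} then gives $gC=C'$. Hence $g$ is an isomorphism $S^+\to S'^+$. Composing $\alpha$ with $\beta_g^{-1}\otimes\mathrm{id}$, we may assume that $B'=B$ and $g=\mathrm{id}$. Then $h$ preserves each $T_F$ and acts trivially on $H^1(T_F;\Zz)=M_F$. We have to show that $\alpha_*=\mathrm{id}$.

The map $\chi\mapsto h_F(\chi)\chi^{-1}$ is null-homotopic. So $h_F(\chi)=\chi\exp(i\theta_F(\chi))$ for a continuous map $\theta_F:T_F\to\Hom(M_F,\Rz)$. By Corollary \ref{homeo}, $\theta_S(t)|_{M_F}-\theta_F(t|_{M_F})$ takes values in $\Hom(M_F,2\pi\Zz)$, and it is therefore constant on $T$. In particular, $\theta_S(t)|_{M_F}$ depends only on $t|_{M_F}$. It follows that the formula
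$$f_r(ta)=t\exp(ir\theta_S(t))\,a,\qquad t\in T,\ a\in X_S^\geq,\ 0\leq r\leq1,$$
defines maps $f_r:X\to X$. They form a continuous homotopy, because $T\times X_S^\geq\to X$ is a proper surjection. The homotopy is proper since $|f_r(x)|=|x|$. We have $f_0=\mathrm{id}$, while $f=f_1$ satisfies $\ph\circ f=h\circ\ph$. The map $f$ is a homeomorphism, whose inverse is obtained in the same way from $h^{-1}$.

Consider the automorphism $(f^{-1})^*\otimes\alpha$ of $C_0(X)\otimes B\otimes\cK$. It acts on the primitive ideal space by $f\times h$, and so it preserves $W$. It therefore descends to an automorphism of $E\otimes\cK$, which preserves the ideal $E_0\otimes\cK\cong\cK$. Automorphisms of $\cK$ act trivially on $KK(\cK,\Cz)$. By the uniqueness in Lemma \ref{delta}, our automorphism fixes $\delta\in KK(E\otimes\cK,\Cz)$. This implies that
$$\Phi\circ\alpha_*=f_*\circ\Phi .$$
But $f_*=\mathrm{id}$ by homotopy invariance, and $\Phi$ is injective by Theorem \ref{dual}.
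\end{proof}

To describe the range of the invariant, fix a seminormal toric semigroup $N$ and put $B=B(N)$. For $-1\leq k<n$, let $\Gamma_k\subset K_0(B)$ be generated by the $[e_F]$ with $\dim F\leq k$, and put $\Gamma(N)=\Gamma_{n-1}$. Under $\Phi$, this is the subgroup of $\Klf_0(X_N)$ generated by the fundamental classes of the proper orbit closures. If $S^+=N$, then Lemma \ref{same} shows that $[e_S]-[e_N]\in\Gamma(N)$. It also shows that corresponding $k$-dimensional faces of $S$ and $N$ have the same class in $\Gamma_k/\Gamma_{k-1}$.

Since $\Gamma(N)\subset K_0(I)/\partial K^1(T)$, the ranks over the tori $T_F$ of the facets define, by Lemma \ref{index}, a surjection
\begin{equation}\label{div}
\Gamma(N)\longrightarrow\Big(\bigoplus_{F\text{ facet}}\Zz\Big)\Big/\{(c_F\varphi_F(m))_F:m\in M\}.
\end{equation}
It sends the classes of the facets to the basis vectors.

\begin{lemma}\label{finite}
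$\Gamma(N)$ is finite if and only if $C$ is simplicial. Moreover $\Gamma(\Nz^n)=0$.
\end{lemma}
\begin{proof}
If $C$ is not simplicial, it has more than $n$ facets, and the target of \eqref{div} is infinite. Let $C$ be simplicial and let $F$ be a face of dimension $k<n$. Choose a face $G\supset F$ of dimension $k+1$, and a non-zero $s\in G$ on the edge of $C_G$ that is not contained in $C_F$. The set $Y=G\setminus(s+G)$ lies in $\cR_k$, contains $F$, and satisfies $[e_Y]=0$. Any other $k$-dimensional face $F_1$ of $G$ contains $s$, so that $\omega_{F_1,m}(Y)=0$ for all $m$. Hence a positive multiple of $[e_F]$ lies in $\Gamma_{k-1}$, and all the groups $\Gamma_k/\Gamma_{k-1}$ are finite. For $N=\Nz^n$ we can take $s$ to be a basis vector, and then $Y=F$.
\end{proof}

\begin{lemma}\label{remove}
Let $F$ be a proper face of $S$ and $j\in\Nz$. There is a toric semigroup $S_1\subset S$ with $S_1^+=S^+$ such that $S\setminus S_1$ is a disjoint union of $j$ translates of $F$ and of finitely many translates of proper faces of $F$.
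\end{lemma}
\begin{proof}
Choose a linear form $\varphi:M\to\Zz$ that vanishes on $F$ and is positive on $S\setminus F$. Choose $s\in S\setminus F$ and an integer $r>j\varphi(s)$. Apply Lemma \ref{prime} to the modules $\{x\in S:\varphi(x)\geq r\}\subset S\setminus F$. Only faces of $F$ occur, since $\varphi$ is bounded on the difference. The difference contains the sets $is+F$, $1\leq i\leq j$, which lie in distinct cosets of $M_F$. So $F$ occurs at least $j$ times. Take a member $J$ of the chain such that $F$ occurs exactly $j$ times between $J$ and $S\setminus F$, and put $S_1=F\cup J$.

This is a semigroup containing $rx$ and $(r+1)x$ for all $x\in S$. It therefore has the same cone and the same groups $M_G$ as $S$. It is finitely generated, because $S$, and hence $S_1$, is a finitely generated module over $\{rx:x\in S\}$.
\end{proof}

\begin{lemma}\label{range}
Every $\gamma\in\Gamma(N)$ equals $[e_S]-[e_N]$ for some toric $S$ with $S^+=N$.
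\end{lemma}
\begin{proof}
Let $0\leq k<n$. If $G$ is a face of dimension $k+1$ and $s\in G\cap\operatorname{relint}C_G$, then $G\setminus(s+G)$ lies in $\cR_k$, has class $0$, and contains all proper faces of $G$. Summing over $G$, we get a relation in $\Gamma_k/\Gamma_{k-1}$ in which each $[e_F]$ with $\dim F=k$ has a positive coefficient. Thus every element of $\Gamma_k/\Gamma_{k-1}$ is a combination of these classes with coefficients in $\Nz$.

Suppose that $S^+=N$ and $[e_S]-[e_N]-\gamma\in\Gamma_k$. Applying Lemma \ref{remove} to each $k$-dimensional face in turn, we can change $S$ so that this difference lies in $\Gamma_{k-1}$. Start with $S=N$ and $k=n-1$, and descend to $\Gamma_{-1}=0$.
\end{proof}

\begin{theorem}\label{main}
Let $S$ and $S'$ be toric semigroups.
\begin{enumerate}
\item $C^*_\lambda S$ and $C^*_\lambda S'$ are stably isomorphic if and only if $S^+\cong S'^+$.
\item $C^*_\lambda S$ and $C^*_\lambda S'$ are isomorphic if and only if there is an isomorphism $g:S^+\to S'^+$ such that
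$$(g_X)_*[X_S]=[X_{S'}]\quad\text{in }\Klf_0(X_{S'}).$$
\item Let $N$ be a seminormal toric semigroup. The isomorphism classes of the algebras $C^*_\lambda S$ with $S^+=N$ correspond bijectively, via $S\mapsto[X_S]-[X_N]$, to the orbits of $\Aut N$ on $\Gamma(N)$. Their number is finite if and only if the cone of $N$ is simplicial.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{corner} and \cite{Bro} we have $C^*_\lambda S\otimes\cK\cong B(S^+)\otimes\cK$. This gives one implication, and Proposition \ref{rigid} gives the other.

(2) By Theorem \ref{dual} and the naturality of $\Phi$, the condition on $g$ is equivalent to $[e_{gS}]=[e_{S'}]$ in $K_0(B')$. If it holds, then $e_{gS}\sim e_{S'}$ by Proposition \ref{cancel}, and
$$C^*_\lambda S\cong e_{gS}B'e_{gS}\cong e_{S'}B'e_{S'}=C^*_\lambda S'.$$
Conversely, an isomorphism $C^*_\lambda S\to C^*_\lambda S'$ yields, by \cite{Bro}, an isomorphism $\alpha:B\otimes\cK\to B'\otimes\cK$ with $\alpha_*[e_S]=[e_{S'}]$. With $g$ as in Proposition \ref{rigid}, we have $\alpha_*[e_S]=[\beta_g(e_S)]=[e_{gS}]$.

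(3) The group $\Aut N$ fixes $[e_N]$. By (2) the correspondence is well defined and injective, and by Lemma \ref{range} it is surjective. Since $\Aut N$ permutes the minimal generators of $N$, it is finite. The last claim thus follows from Lemma \ref{finite}.
\end{proof}

\begin{corollary}
For a toric semigroup $S$, the algebra $C^*_\lambda S$ is isomorphic to the $n$-th tensor power of the Toeplitz algebra if and only if $S^+\cong\Nz^n$.
\end{corollary}
\begin{proof}
The tensor power is $C^*_\lambda\Nz^n$, and $\Gamma(\Nz^n)=0$.
\end{proof}

For the semigroups considered in \cite{Cu}, the theorem comes down to counting missing lines. Given a facet $F$, let $d_F(S)$ be the number of cosets of $M_F$ that meet $S^+$ but not $S$.

\begin{corollary}\label{two}
Let $n=2$. Then $C^*_\lambda S\cong C^*_\lambda S'$ if and only if there are an isomorphism $g:S^+\to S'^+$ and an $m\in M$ such that
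$$d_F(S)-d_{F'}(S')=c_F\varphi_F(m)$$
for both facets $F$ of $S$. Here $F'$ is the facet corresponding to $F$ under $g$.
\end{corollary}
\begin{proof}
For a facet we have $F^+=\Nz a$ for some $a$. Thus $\{0\}=F^+\setminus(a+F^+)$ has class $0$, and $\Gamma(S^+)$ is generated by the classes of the two facets. By Lemma \ref{index}, the sets $S\setminus(s+S)$, $s\in S$, give the relations $\sum_Fc_F\varphi_F(s)[e_F]=0$. So \eqref{div} is an isomorphism. It sends $[e_{S^+}]-[e_S]$ to the class of $(d_F(S))_F$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{examples}
Let $N=\{(a,b)\in\Nz^2:a+b\text{ even}\}$ and $S=\{(a,b)\in N:b\neq1\}$. Then $S^+=N$, so that $C^*_\lambda S$ and $C^*_\lambda N$ are stably isomorphic. By \cite{Cu}, both have $K_1=0$ and $K_0=\Zz/2\oplus\Zz$, with the unit generating a complement to the torsion. However, the numbers $d_F(S)$ are $1$ and $0$, while the two numbers $c_F\varphi_F(m)$ always have an even sum. By Corollary \ref{two} the two algebras are not isomorphic. On the other hand, removing from $N$ both lines $b=1$ and $b=2$ gives back the C*-algebra of $N$.
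\end{remark}

\begin{thebibliography}{99}

\bibitem{All} A. Alldridge, \emph{Convex polytopes and the index of Wiener--Hopf operators}, J. Operator Theory \textbf{65} (2011), 145--155.

\bibitem{Bar} A. Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics 54, Amer. Math. Soc., 2002.

\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann--Roch and topological $K$-theory for singular varieties}, Acta Math. \textbf{143} (1979), 155--192.

\bibitem{BP} F. Bei and P. Piazza, \emph{On analytic Todd classes of singular varieties}, arXiv:1904.06917.

\bibitem{Bri} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem{Bro} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{BG} W. Bruns and J. Gubeladze, \emph{Polytopes, rings, and $K$-theory}, Springer, 2009.

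\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Cu} J. Cuntz, \emph{Semigroup C*-algebras and toric varieties}, arXiv:1703.07103.

\bibitem{CEL} J. Cuntz, S. Echterhoff and X. Li, \emph{On the $K$-theory of the C*-algebra generated by the left regular representation of an Ore semigroup}, J. Eur. Math. Soc. \textbf{17} (2015), 645--687.

\bibitem{DH} R. G. Douglas and R. Howe, \emph{On the C*-algebra of Toeplitz operators on the quarter-plane}, Trans. Amer. Math. Soc. \textbf{158} (1971), 203--217.

\bibitem{ELR} S. Eilers, X. Li and E. Ruiz, \emph{The isomorphism problem for semigroup C*-algebras of right-angled Artin monoids}, Doc. Math. \textbf{21} (2016), 309--343.

\bibitem{Ful} W. Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

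\bibitem{Gub} J. Gubeladze, \emph{The isomorphism problem for commutative monoid rings}, J. Pure Appl. Algebra \textbf{129} (1998), 35--65.

\bibitem{JX} R. Ji and J. Xia, \emph{On the classification of commutator ideals}, J. Funct. Anal. \textbf{78} (1988), 208--232.

\bibitem{Jia} X. Jiang, \emph{On Fredholm operators in quarter-plane Toeplitz algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2823--2830.

\bibitem{KKL} E. T. A. Kakariadis, E. G. Katsoulis and X. Li, \emph{Operator algebras of higher rank numerical semigroups}, arXiv:1902.03599.

\bibitem{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{MR} P. S. Muhly and J. N. Renault, \emph{C*-algebras of multivariable Wiener--Hopf operators}, Trans. Amer. Math. Soc. \textbf{274} (1982), 1--44.

\bibitem{Park} E. Park, \emph{Index theory and Toeplitz algebras on certain cones in $\Zz^2$}, J. Operator Theory \textbf{23} (1990), 125--146.

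\bibitem{PS} E. Park and C. Schochet, \emph{On the $K$-theory of quarter-plane Toeplitz algebras}, Internat. J. Math. \textbf{2} (1991), 195--204.

\bibitem{RR} L. Reid and L. G. Roberts, \emph{Monomial subrings in arbitrary dimension}, J. Algebra \textbf{236} (2001), 703--730.

\bibitem{Wil} D. P. Williams, \emph{Crossed products of C*-algebras}, Mathematical Surveys and Monographs 134, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
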